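# A short proof of the existence of minimal supersolutions of BSDEs under volatility uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drapeau, Heyne and Kupper proved that, under volatility uncertainty, the infimum of the regular supersolutions of a BSDE is again a supersolution. We give a short proof that uses only classical stochastic calculus and no result about BSDEs. We switch between supersolutions on a deterministic grid. One application of Itô's formula then shows that the resulting controls converge almost everywhere in every model, and that the limit is a supersolution. No compactness argument or aggregation theorem is needed. The proof also removes four hypotheses: convexity and monotonicity of the generator, relative compactness of the family of laws, and the existence of a law with full support.

## 1. Introduction

### 1.1 Setting

We use the setting of [1]. Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,P)$ with augmented filtration $(\mathcal F_t)_{t\le T}$. Let $\mathcal T$ be the set of stopping times with values in $[0,T]$. Let $\Theta$ be a family of progressively measurable processes $\theta$ with values in the positive definite $d\times d$ matrices, such that $\int_0^T\|\theta_u^{1/2}\|^2du<\infty$ a.s. On $\tilde\Omega=\Omega\times\Theta$ put
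$$X(\theta)=\int\theta^{1/2}dW,\qquad \tilde{\mathcal F}_t=\sigma(X_s:s\le t).$$
The process $X$ is called $\tilde W$ in [1]. Let $\mu^\theta$ be the law of $X(\theta)$ on $C=C_0([0,T];\mathbb R^d)$, which carries the uniform norm. For $w\in C$ write $w^t=w_{\cdot\wedge t}$.

As in [1], a property holds *quasi-surely* (q.s.) if it holds $P$-a.s. for every $\theta$. "A.e." refers to $P\otimes dt$. When $\theta$ is fixed we drop it from the notation. Processes that are adapted or predictable for $(\tilde{\mathcal F}_t)$ then become adapted or predictable for $(\mathcal F_t)$.

The terminal condition $\xi$ is real-valued and $\tilde{\mathcal F}_T$-measurable. The generator $g:\tilde\Omega\times[0,T]\times\mathbb R\times\mathbb R^{1\times d}\to\mathbb R\cup\{+\infty\}$ is jointly measurable, and progressive for each $(y,z)$. We assume throughout:

**(H)** For every $\theta$ we have $E[\xi^-(\theta)]<\infty$, and for a.e. $(\omega,t)$ the map $(y,z)\mapsto g_t(\omega,\theta,y,z)$ is nonnegative and lower semicontinuous.

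The set $\mathcal A$ of *supersolutions* consists of the pairs $(Y,Z)$, with $Y$ real-valued and $(\tilde{\mathcal F}_t)$-adapted and $Z$ an $(\tilde{\mathcal F}_t)$-predictable $\mathbb R^{1\times d}$-valued process, such that for every $\theta$:

**(a)** $Y$ is $(\mathcal F_t)$-optional, and $\int_0^T|Z_u\theta_u^{1/2}|^2du<\infty$ a.s.

**(b)** $Y$ is a.s. làdlàg (it has left and right limits), $\int Z\,dX$ is a supermartingale, and for all $\sigma\le\tau$ in $\mathcal T$,
$$Y_\sigma-\int_\sigma^\tau g_u(Y_u,Z_u)\,du+\int_\sigma^\tau Z_u\,dX_u\ge Y_\tau,\qquad Y_T\ge\xi\qquad\text{a.s.}\tag{1}$$

Fix a countable set $\mathfrak M$ of moduli of continuity, that is, of functions $\mathfrak m:[0,\infty]\to[0,\infty]$ with $\mathfrak m(0+)=\mathfrak m(0)=0$. A supersolution is *$\mathfrak m$-regular* if there are functions $\varphi_t:C\to\mathbb R$ such that, for each $t$,
$$Y_t=\varphi_t(X^t)\ \text{ q.s.},\qquad |\varphi_t(w)-\varphi_t(w')|\le\mathfrak m(\|w-w'\|_\infty)\ \text{ for all }w,w'\in C.$$
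Let $\mathcal R^{\mathfrak m}$ be the set of all such triples $(Y,Z,\varphi)$. Let $\mathcal A^{\mathfrak M}$ be the set of supersolutions that are $\mathfrak m$-regular for some $\mathfrak m\in\mathfrak M$. Their infimum is taken pointwise over the representatives:
$$\mathcal E_t=\inf\{\varphi_t(X^t):(Y,Z,\varphi)\in\mathcal R^{\mathfrak m},\ \mathfrak m\in\mathfrak M\}.$$
It does not matter which continuous representatives are admitted here. Any two of them agree outside the union of all open sets that are null for every $\mu^\theta$. Since $C$ is separable, this union is itself null for every $\mu^\theta$.

### 1.2 The theorem

**Theorem 1.** *Assume (H) and $\mathcal A^{\mathfrak M}\ne\emptyset$. Then there is $(Y,Z)\in\mathcal A$ with $Y_t=\mathcal E_t$ q.s. for every $t\in[0,T]$. The pair is unique: for every $\theta$, the process $Y$ is determined up to modification, its right-limit process up to indistinguishability, and $Z$ a.e.*

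Section 5 shows that uniqueness of $Y$ cannot hold in the stronger sense of indistinguishability, even under the hypotheses of [1].

### 1.3 Previous results

The main theorem of Drapeau, Heyne and Kupper [1] is Theorem 1 under these additional hypotheses:

- $g$ is convex in $z$ and monotone in $y$;
- $\{\mu^\theta:\theta\in\Theta\}$ is relatively weakly compact;
- some $\mu^{\bar\theta}$ charges every nonempty open set;
- $\sup_\theta E[\xi^-(\theta)]<\infty$.

They remark that the first hypothesis may be replaced by joint convexity in $(y,z)$, or by the normalization $g(y,0)=0$.

These three cases rest on three existence theorems for a single measure. The convex monotone case is due to the same authors [2]. It uses convex combinations and the martingale compactness theorem of Delbaen and Schachermayer [5]. Drapeau, Kupper, Rosazza Gianin and Tangpi [4] adapted that argument to jointly convex generators. Heyne, Kupper and Mainberger [3] treated normalized generators using Zorn's lemma and the convergence theorem of Barlow and Protter [6].

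The proof in [1] is the only proof of the theorem under volatility uncertainty that I know of.

### 1.4 What is new

We prove Theorem 1, which contains the theorem of [1] and both of its variants, by a shorter and self-contained argument. Its main step is the following statement, which involves no regularity.

**Theorem 2.** *Assume (H). If $(Y^n,Z^n)\in\mathcal A$ for $n\in\mathbb N$ and $Y=\inf_nY^n$, then $(Y,Z)\in\mathcal A$ for some $Z$.*

Here we set $Y_t=0$ where the infimum is $-\infty$. By Lemma 3 below, quasi-surely this happens for no $t$.

The two proofs compare as follows.

| Task | In [1] | Here |
|---|---|---|
| Reduce to countably many supersolutions | Tightness, approximation in capacity, and a study of jump times along a dense set of paths | Two monotone functions that agree on a dense set agree off a countable set |
| Approximate the infimum | Iterated pasting at stopping times to get a monotone sequence, for each $\theta$ | One switching rule on a deterministic grid, common to all $\theta$ |
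| Pass to the limit | The proof of the existence theorem of [2], with martingale compactness | One Itô inequality, (7) below |
| Find one control for all $\theta$ | Pathwise stochastic integration and differentiation of covariations | The pointwise limit of the switched controls |

Several ideas have precedents. Pasting nearly optimal supersolutions along a grid appears in [1, 2]. Adding countably many exceptional times is an idea of [1]. Applying Itô's formula to a bounded function of a difference is a stochastic analogue of the truncation method of Boccardo and Murat [7] for a.e. convergence of gradients. Convergence in measure of the controls is also the key to Peng's monotonic limit theorem [8]. Using a summable error rate to obtain a limit independent of the measure is the principle behind Karandikar's integral [9]. No result of these papers is used below.

## 2. Preliminaries

Besides Itô's formula, optional sampling and Doob's inequality, we use three classical facts about $(\mathcal F_t)$. A *strong supermartingale* is an optional process $V$ with $V_\tau\in L^1$ and $E[V_\tau\mid\mathcal F_\sigma]\le V_\sigma$ for all $\sigma\le\tau$ in $\mathcal T$.

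- **Optional section** [10, IV.84–87]. If $V$ is optional and $V_\tau\ge0$ a.s. for each $\tau\in\mathcal T$, then a.s. $V_t\ge0$ for all $t$.
- **Doob–Meyer decomposition, in Mertens' form** [11], [10, Appendix I]. A nonnegative strong supermartingale can be written $V=V_0+M-A$. Here $M$ is a càdlàg local martingale, $A$ is predictable and nondecreasing but not necessarily right-continuous, and $M_0=A_0=0$.
- **Martingale representation** [12, V.3]. Every local martingale is continuous and of the form $M_0+\int\eta\,dW$. For fixed $\theta$ it therefore equals $M_0+\int\zeta\,dX$, with $\zeta=\eta\theta^{-1/2}$.

Let $Q$ be the set of rational multiples of $T$ in $[0,T]$. We write $V_{t+}$ for right limits, with $V_{T+}=V_T$. For fixed $\theta$, let $L_t=E[\xi^-\mid\mathcal F_t]$, a continuous martingale. Note that $\mathcal F_0$-measurable variables are a.s. constant.

The first lemma restates the definition of a supersolution path by path.

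**Lemma 3.** *Fix $\theta$, let $(Y,Z)$ satisfy (a), and put $A=Y_0+\int Z\,dX-Y$. Then (b) holds if and only if, almost surely,*
$$Y_T\ge\xi,\qquad Y_t\ge-L_t,\qquad A_t-A_s\ge\int_s^tg_u(Y_u,Z_u)\,du\qquad\text{for all }s\le t.\tag{2}$$
*In that case $Y$ is a strong supermartingale.*

*Proof.* Write $M=\int Z\,dX$ and assume (b). Let $\tau\in\mathcal T$. Since $g\ge0$, we have $Y_\tau\ge-\xi^--(M_T-M_\tau)$, and conditioning on $\mathcal F_\tau$ gives $Y_\tau\ge-L_\tau$. By (1), also $A_{\tau\wedge q}\le A_q\le A_{\tau\vee q}$ for $q\in Q$. Optional section now shows that a.s. $Y\ge-L$ and $A$ is nondecreasing. The last inequality in (2) holds a.s. for all $s\le t$ in $Q$. It extends to all $s<t$ by approximating $[s,t]$ from inside.

Conversely, (2) implies (1). It also makes $A$ nondecreasing, so $Y$ is làdlàg. The local martingale $M$ dominates the martingale $-L-Y_0$, so it is a supermartingale. This is (b).

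Finally, $-L\le Y\le Y_0+M$ gives $Y_\tau\in L^1$. Optional sampling for $M$ then shows that $Y=Y_0+M-A$ is a strong supermartingale. ∎

## 3. Proof of Theorem 2

**Step 1. Definition of the control.** This step does not involve $\theta$.

For $k\ge1$ consider the grid $t_i=iT4^{-k}$, $0\le i\le4^k$. Define random indices $n_0,n_1,\dots$ recursively: $n_i$ is the least $n$ such that
$$Y^n_{t_i}\le\min\big\{Y_{t_i}+4^{-k},\ Y^{n_{i-1}}_{t_i}\big\},\tag{3}$$
where the second entry is omitted for $i=0$. Such an $n$ exists. If the minimum is the second entry, take $n=n_{i-1}$; otherwise use the definition of the infimum. The index $n_i$ is $\tilde{\mathcal F}_{t_i}$-measurable. Put
$$(U^k_t,H^k_t)=(Y^{n_i}_t,Z^{n_i}_t)\qquad\text{for }t\in(t_i,t_{i+1}],$$
and use the index $n_0$ at $t=0$. Each $H^k$ is $(\tilde{\mathcal F}_t)$-predictable. Hence so is
$$Z=\begin{cases}\lim_kH^k&\text{where this limit exists in }\mathbb R^{1\times d},\\0&\text{elsewhere.}\end{cases}$$

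The process $Y$ is $(\tilde{\mathcal F}_t)$-adapted. By Lemma 3 it remains to verify (a) and (2) for each $\theta$. **Fix $\theta$ for the rest of the proof.**

**Step 2. The value processes.** By Lemma 3, $Y$ is optional, $Y_T\ge\xi$, $-L\le Y\le Y^1$, and
$$E[Y_\tau\mid\mathcal F_\sigma]\le\inf_nE[Y^n_\tau\mid\mathcal F_\sigma]\le Y_\sigma\qquad(\sigma\le\tau\text{ in }\mathcal T).$$
So $Y+L$ is a nonnegative strong supermartingale. Decomposing it and representing the martingale part of $Y$, we obtain
$$Y=Y_0+\int\zeta\,dX-A,\qquad A\text{ nondecreasing},\quad A_0=0.\tag{4}$$
The local martingale $\int\zeta\,dX$ dominates $-L-Y_0$, so it is a supermartingale. Therefore
$$E[A_T]\le c:=Y_0-E[Y_T]<\infty.$$

Next, $U^k\ge Y$, and the process $B^k=U^k_0+\int H^kdX-U^k$ satisfies, almost surely,
$$B^k_t-B^k_s\ge\int_s^tg_u(U^k_u,H^k_u)\,du\qquad\text{for all }s\le t.\tag{5}$$
Indeed, each path of $H^k$ uses only finitely many of the $Z^n$, so $\int H^kdX$ is defined. On $\{n_i=n\}\in\mathcal F_{t_i}$, its increments in $[t_i,t_{i+1}]$ are those of $\int Z^ndX$. So (5) holds for $s,t\in[t_i,t_{i+1}]$, by (2) for $(Y^n,Z^n)$ and because $U^k_{t_i}\ge Y^{n_i}_{t_i}$. Adding over grid intervals gives (5) in general.

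Let $t\in(t_i,t_{i+1}]$. The supermartingale property of $Y^n$, used on each event $\{n_i=n\}$, and (3) give
$$E[U^k_t]\le E[Y^{n_i}_{t_i}]\le E[Y_{t_i}]+4^{-k}.$$
Summation over $n$ is legitimate because all $Y^n$ dominate $-L$. Also $E[Y_t]\ge E[Y_{t_{i+1}}]$. Subtracting, integrating in $t$ and telescoping, we get
$$E\int_0^T(U^k_t-Y_t)\,dt\le T(1+c)\,4^{-k}.\tag{6}$$

**Step 3. The Itô inequality.** Let $\varepsilon=2^{-k}$ and $D_t=U^k_{t+}-Y_{t+}$. This is a nonnegative càdlàg semimartingale with
$$dD_t=(H^k_t-\zeta_t)\,dX_t+dA_{t+}-dB^k_{t+}.$$
Apply Itô's formula to $f(D)$, where $f(x)=\varepsilon(1-e^{-x/\varepsilon})$. On $[0,\infty)$ we have $0\le f\le\varepsilon$ and $f''=-f'/\varepsilon$. Since $f$ is concave, the jump correction terms are nonpositive. With
$$\rho^k_u=f'(D_{u-})=e^{-D_{u-}/\varepsilon}\in(0,1],$$
we obtain
$$-\varepsilon\le f(D_t)-f(D_s)\le\int_{(s,t]}\rho^k_u\,dD_u-\frac1{2\varepsilon}\int_s^t\rho^k_u\,|(H^k_u-\zeta_u)\theta_u^{1/2}|^2du.$$
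Now use $\rho^k_u\,dA_{u+}\le dA_{u+}$, and $dB^k_{u+}\ge g_u(U^k_u,H^k_u)\,du$, which follows from (5). Write $N^k=\int\rho^k(H^k-\zeta)\,dX$. Then almost surely, for all $s\le t$,
$$\boxed{\ \int_s^t\rho^k_u\Big(g_u(U^k_u,H^k_u)+2^{k-1}|(H^k_u-\zeta_u)\theta_u^{1/2}|^2\Big)du\le2^{-k}+A_{t+}-A_{s+}+N^k_t-N^k_s.\ }\tag{7}$$
Take $s=0$, drop the term $g\ge0$, and take expectations along a localizing sequence for $N^k$. Monotone convergence gives
$$E\int_0^T\rho^k_u\,|(H^k_u-\zeta_u)\theta_u^{1/2}|^2du\le2^{1-k}(1+c).\tag{8}$$

**Step 4. The limit.** Nonnegative functions whose integrals are summable tend to zero almost everywhere. We use this three times.

1. By (6), $2^k(U^k-Y)\to0$ a.e. A làdlàg path has only countably many discontinuities, so $\rho^k=\exp(-2^k(U^k-Y))$ a.e. Hence $U^k\to Y$ and $\rho^k\to1$ a.e.
2. By (8), $\rho^k|(H^k-\zeta)\theta^{1/2}|^2\to0$ a.e. Since $\rho^k\to1$ and $\theta$ is invertible, $H^k\to\zeta$ a.e. Thus $Z=\zeta$ a.e. In particular (a) holds, and $A=Y_0+\int Z\,dX-Y$ by (4).
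3. Since $(\rho^k)^2\le\rho^k$, Doob's inequality and (8) give $E[\sup_t|N^k_t|^2]\le2^{3-k}(1+c)$. Hence $\sup_t|N^k_t|\to0$ a.s.

Drop the quadratic term in (7) and let $k\to\infty$. Fatou's lemma and the lower semicontinuity of $g$ give, almost surely,
$$\int_s^rg_u(Y_u,Z_u)\,du\le A_{r+}-A_{s+}\le A_t-A_s\qquad\text{for all }s<r<t.$$
Letting $r\uparrow t$ gives the last inequality in (2). The other two were noted in Step 2. Hence $(Y,Z)\in\mathcal A$. ∎

## 4. Proof of Theorem 1

**Lemma 4.** *If $\mathcal A^{\mathfrak M}\neq\emptyset$, there is a sequence $(Y^n,Z^n)$ in $\mathcal A^{\mathfrak M}$ such that $\inf_nY^n_t=\mathcal E_t$ q.s. for every $t$.*

*Proof.* Since $\mathfrak M$ is countable, it suffices to treat each nonempty $\mathcal R=\mathcal R^{\mathfrak m}$ separately and merge the resulting sequences. For nonempty $\mathcal C\subseteq\mathcal R$ put
$$e^{\mathcal C}_t(w)=\inf\{\varphi_t(w^t):(Y,Z,\varphi)\in\mathcal C\},\qquad e_t=e_t^{\mathcal R}.$$
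These are infima of equicontinuous families, so they are continuous maps from $C$ to $[-\infty,\infty)$.

For each $t$, choose a countable $\mathcal C_t\subseteq\mathcal R$ such that $e_t^{\mathcal C_t}=e_t$ on a countable dense subset of $C$. By continuity, equality holds on all of $C$. Let
$$\mathcal D=\bigcup_{q\in Q}\mathcal C_q,\qquad O_t=\{w\in C:e^{\mathcal D}_t(w)>e_t(w)\}.$$
Each $O_t$ is open.

Fix $\theta$. For countable $\mathcal C$, the process $e^{\mathcal C}_t(X)$ is a supermartingale, because by Lemma 3 it is a countable infimum of supermartingales that dominate $-L$. Hence both functions
$$t\mapsto\int e^{\mathcal D}_t\,d\mu^\theta\qquad\text{and}\qquad t\mapsto\int e_t\,d\mu^\theta$$
are finite and nonincreasing. For the second function, compare times $s$ and $t$ by taking $\mathcal C=\mathcal C_s\cup\mathcal C_t$. The two functions agree on $Q$, so they agree outside a countable set $J_\theta$. Since $e_t^{\mathcal D}\ge e_t$, it follows that $\mu^\theta(O_t)=0$ for $t\notin J_\theta$.

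Take a countable base of the topology of $C$. For each basic set charged by some $\mu^\theta$, choose one such $\theta$. Let $J$ be the union of the corresponding sets $J_\theta$; it is countable. If $t\notin J$, no basic set contained in $O_t$ is charged by any $\mu^\theta$. So $O_t$ is null for every $\mu^\theta$, that is, $e^{\mathcal D}_t(X)=e_t(X)$ q.s.

The countable family $\mathcal C=\mathcal D\cup\bigcup_{t\in J}\mathcal C_t$ therefore satisfies $e^{\mathcal C}_t(X)=e_t(X)$ q.s. for every $t$. ∎

**Existence.** Apply Theorem 2 to the sequence given by Lemma 4.

**Uniqueness.** Let $(Y,Z)$ and $(Y',Z')$ both have the stated property, and fix $\theta$. Then $Y$ and $Y'$ are modifications of each other. So a.s. they agree on $Q$, and therefore $Y_{t+}=Y'_{t+}$ for all $t$. With $A$ and $A'$ as in Lemma 3,
$$\int_0^t(Z-Z')\,dX=A_{t+}-A'_{t+}.$$
This continuous local martingale has finite variation, so it vanishes. Its quadratic variation is $\int|(Z-Z')\theta^{1/2}|^2du$, so $Z=Z'$ a.e. This proves Theorem 1. ∎

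## 5. Two remarks

**The meaning of uniqueness.** Take $d=1$, $\Theta=\{1\}$ and the Lipschitz moduli $\mathfrak m(x)=nx$, $n\ge1$. Put
$$S_t=\max_{s\le t}W_s,\qquad \ell_t=1_{\{S_t\le1\}},\qquad \xi=\ell_T.$$
Let $g_t(y,z)=0$ if $y\ge\ell_t$, and $g_t(y,z)=+\infty$ otherwise. All hypotheses of [1] hold.

The processes $(1-n(S-1)^+)^+$, with control $0$, are regular supersolutions that decrease to $\ell$. Every supersolution satisfies $Y\ge\ell$ a.e. Since $P[S_t=1]=0$, this gives $Y_t\ge Y_{t+}\ge\ell_{t+}=\ell_t$ a.s. for $t<T$, and also $Y_T\ge\ell_T$. Thus $\mathcal E$ is a modification of $\ell$.

Both $(1_{\{S\le1\}},0)$ and $(1_{\{S<1\}},0)$ are supersolutions whose value process is a modification of $\mathcal E$. They differ at the time $W$ first hits $1$. So uniqueness of $Y$, here and in [1], must be understood up to modification.

**A single measure.** The proof of Theorem 2 applies verbatim with $\Theta=\{I_d\}$ and with $(\mathcal F_t)$ in place of $(\tilde{\mathcal F}_t)$. This is the setting of [2, 3, 4], where value processes are càdlàg and no regularity in $\omega$ is imposed.

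Suppose that a càdlàg supersolution exists. Choose countably many whose infimum $Y$ equals, at each $q\in Q$, the essential infimum over all càdlàg supersolutions. Theorem 2 provides a control $Z$. Taking right limits in (2) shows that $(Y_{\cdot+},Z)$ is a càdlàg supersolution. By right-continuity it lies below every other one. So the existence theorems of [2, 3, 4] for nonnegative generators also hold under (H) alone.
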